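# Testing for an Average Treatment Effect under Stratified Randomization with Binary Outcomes: The Size of the Mantel–Haenszel Test

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper determines when the Mantel–Haenszel test, whose classical justification assumes that treatment affects no unit, is valid for Neyman's hypothesis about the average effect. Suppose that half of each stratum is treated. We prove that the exact one-sided test is then valid in finite samples at every level up to 1/2, for any number and sizes of strata and any pattern of effects. More generally, the absence of all effects is least favorable for every positive critical value computed from the table margins. For every other common treated fraction, no constant multiple of the $p$-value is valid, even with two strata. In large samples, the test keeps its level if and only if the allocation ratio is at most the golden ratio. We also obtain finite-sample confidence bounds for the average effect, and a test of restricted stochastic dominance under attrition.

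## 1 Introduction

This paper draws on three lines of research: randomization tests for stratified $2\times2$ tables, design-based inference on average treatment effects, and partial identification. The test of Cochran (1954) and Mantel and Haenszel (1959), with its exact version (Birch, 1964), is the standard analysis of a stratified experiment with a binary outcome. Randomization justifies it under Fisher's *sharp null* that no unit is affected. Its rejections, however, are usually read as evidence against Neyman's *weak null*, which restricts only the average effect. The two hypotheses can call for different tests (e.g., Ding, 2017).

Most guarantees for randomization tests under the weak null are asymptotic (e.g., Copas, 1973; Wu and Ding, 2021; Fogarty et al., 2021). Finite-sample methods typically replace the classical test by a search over the unobserved potential outcomes (e.g., Rigdon and Hudgens, 2015; Li and Ding, 2016; Chiba, 2017). The closest work to ours is Sudijono, Dobriban and Tchetgen Tchetgen (2026). They prove finite-sample validity under the weak null for balanced complete randomization, matched pairs and fair coin flips. For unbalanced versions of their designs, they show that twice the one-sided $p$-value is valid. Their first two cases are the extremes of stratification: a single stratum, and strata of size two. To our knowledge, the question has remained open for the designs in between, which include permuted blocks and multi-center trials.

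This paper answers it. The exact Mantel–Haenszel test is valid under the weak null for every stratification if and only if the treated fraction is one half. We also find the test's asymptotic size for every treated fraction.

An example shows what can go wrong. One stratum has eight units, each of which succeeds only if treated. Eight further strata have four units each: three always succeed, and one succeeds only if untreated. The average effect is zero. Treat a quarter of each stratum. With probability $(3/4)^8>0.10$, every unit in the small strata succeeds. Those strata then drop out of the test, and the exact $p$-value is $1/\binom82<0.036$. Even twice the $p$-value is therefore invalid. Our main theorem says that no population can produce such a failure when half of each stratum is treated.

Our approach resembles that of Elias and Tabri (2024), who test for stochastic dominance under survey nonresponse. They hold the finite population fixed, replace an undetermined object by the most adverse element of the set known to contain it, and calibrate the test at a single least favorable point. A similar step appears twice here. In finite samples, the undetermined object is the outcome vector that sets the critical value. Suitable conditioning confines it to a set, and the most adverse element of that set defines one sharp-null population that bounds the rejection probability. In large samples, the undetermined object is a design effect, which we bound sharply along sequences of finite populations, as in their framework.

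Section 2 sets out the hypotheses and designs, and Section 3 describes the tests. Section 4 states the results. Section 5 discusses their scope and consequences, Section 6 gives numerical values, and Section 7 concludes. The proofs are in the appendices.

## 2 Setup

There are $N$ units, divided into strata $I_1,\dots,I_S$ of sizes $n_1,\dots,n_S$. Unit $i$ has potential outcomes $Y_i(1),Y_i(0)\in\{0,1\}$. The finite population $\Pi=\{(Y_i(1),Y_i(0)):i\le N\}$ is fixed. We observe the treatment indicator $Z_i$ and the outcome $Y_i=Y_i(Z_i)$.

**Assumption 1.** For some $\pi\in(0,1)$, a simple random sample of $\pi n_s$ units is treated in stratum $s$, independently across strata.

We write $\bar\pi=1-\pi$ and call the design *balanced* if $\pi=1/2$.

### 2.1 Hypotheses

The *type* of a unit is *always*, *never*, *helped* or *harmed*, according as $(Y_i(1),Y_i(0))$ equals $(1,1)$, $(0,0)$, $(1,0)$ or $(0,1)$. The total effect
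$$\Delta=\sum_{i=1}^N\big(Y_i(1)-Y_i(0)\big)$$
is the number of helped units minus the number of harmed units. We consider
$$H_0:\Delta\le0\quad\text{vs.}\quad H_1:\Delta>0. \tag{2.1}$$
Let $\mathcal M^0$ be the set of populations satisfying $H_0$. Let $\mathcal M^{\rm F}\subset\mathcal M^0$ be the set satisfying the sharp null, that is, $Y_i(1)=Y_i(0)$ for all $i$. Note that $H_0$ places no restriction on the effect in any single stratum.

### 2.2 Examples

**Example 1 (One stratum, or pairs).** For $S=1$, the exact test below is Fisher's exact test. For $n_s\equiv2$, it is McNemar's exact test.

**Example 2 (Permuted blocks).** A trial randomized 1:1 in blocks of four, six or varying even sizes is balanced, with the blocks as strata.

**Example 3 (Unfinished blocks and coin flips).** Fill the empty places of an unfinished block with fictitious units of type never. These contribute nothing to the statistic below, so our results cover its randomization test under the actual design. The same device covers units assigned by fair coins, and an odd stratum whose extra place goes to an arm chosen by a fair coin.

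## 3 Testing Procedure

For $y\in\{0,1\}^N$, let $t_s(y)=\sum_{i\in I_s}y_i$ and $t(y)=(t_1(y),\dots,t_S(y))$. Define
$$T(Z,y)=\sum_{i=1}^N(Z_i-\pi)y_i,\qquad V(y)=\pi\bar\pi\sum_{s=1}^S\frac{t_s(y)\,(n_s-t_s(y))}{n_s-1}.$$
For fixed $y$, the variable $T(Z,y)$ is a sum of independent centered hypergeometric variables. Its law depends on $y$ only through $t(y)$, and its variance is $V(y)$.

The Mantel–Haenszel statistic is $T=T(Z,Y)$, and we write $V=V(Y)$. With $Z^*$ an independent copy of $Z$, the exact $p$-value and the decision rule are
$$p=\text{Prob}\big[T(Z^*,Y)\ge T\,\big|\,Z\big],\qquad \text{reject }H_0\iff p\le\alpha. \tag{3.1}$$
We also consider every rule of the form
$$\text{reject }H_0\iff T\ge c(t(Y)), \tag{3.2}$$
where $c$ is a strictly positive function.

**Remark 3.1.** For $\alpha<1/2$, let $z_\alpha=\Phi^{-1}(1-\alpha)$. The one-sided version of the usual $\chi^2_1$ test has the form (3.2), with $c=z_\alpha\sqrt V$ whenever $V>0$. Its continuity-corrected version has that form too.

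## 4 Framework and Results

All probabilities refer to the assignment. The notation "$\mid\Pi$" indicates the population in which the experiment is run.

### 4.1 Finite-Sample Null Properties

The main result identifies the least favorable part of the null model.

**Theorem 1.** *Let the design be balanced. For every strictly positive function $c$,*
$$\max_{\Pi\in\mathcal M^0}\text{Prob}\big[T\ge c(t(Y))\mid\Pi\big]=\max_{\Pi\in\mathcal M^{\rm F}}\text{Prob}\big[T\ge c(t(Y))\mid\Pi\big]. \tag{4.1}$$
*Moreover, $\text{Prob}[p\le\alpha\mid\Pi]\le\alpha$ for all $\Pi\in\mathcal M^0$ and all $\alpha\in(0,1/2]$.*

*Proof.* Given in Appendix B.1. ∎

Exchanging the labels of the arms gives the same result for the opposite tail. Hence the two-sided exact test of $\Delta=0$ is valid at every level.

The proof views the design as a random pairing within strata followed by coin flips. It also links helped units to harmed units, possibly across strata, so that their effects cancel. Pairs and links together form paths and cycles. The cycles are the obstacle, because they make the information on which we condition dependent on the pairing. We remove them by exchanging units of the same type within a stratum, which leaves the observed tables unchanged.

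The next result shows that balance is necessary.

**Theorem 2.** *Let $\pi\ne1/2$ be rational, and let $K<\infty$. There are a design with two strata and treated fraction $\pi$, a population $\Pi$ with $\Delta=0$, and a level $\alpha\in(0,1/2]$ such that $\text{Prob}[p\le\alpha\mid\Pi]>K\alpha$.*

*Proof.* Given in Appendix B.2. ∎

### 4.2 Asymptotic Null Properties

The level in Theorem 2 can be very small when $\pi$ is close to $1/2$. To study a fixed level, we embed the experiment in a sequence.

**Definition 1.** Fix $\pi$. Let $\mathbb W_0$ be the set of sequences of designs and populations that satisfy Assumption 1 and $H_0$, and along which $\mathbb E[V\mid\Pi]\to\infty$.

The strata may be few and large, many and small, or a mixture of the two. Define
$$\kappa=\max\Big\{1,\ \frac{\bar\pi^2}{\pi},\ \frac{\pi^2}{\bar\pi}\Big\}.$$

**Theorem 3.** *Fix $\alpha\in(0,1/2)$.*

1. *Along every sequence in $\mathbb W_0$,*
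$$\limsup\text{Prob}[p\le\alpha\mid\Pi]\le1-\Phi\big(z_\alpha/\sqrt\kappa\big). \tag{4.2}$$
2. *Consider any sequence of designs with treated fraction $\pi$ and $N-\max_sn_s\to\infty$. There are populations with $\Delta=0$ such that the sequence belongs to $\mathbb W_0$ and the rejection probability converges to the right side of (4.2).*

*Both statements also hold for the test that rejects when $V>0$ and $T\ge z_\alpha\sqrt V$.*

*Proof.* Given in Appendix B.3. ∎

The constant $\kappa$ is the sharp upper bound on the design effect $Var(T)/\mathbb E V$. In terms of the allocation ratio $\rho=\max\{\pi/\bar\pi,\bar\pi/\pi\}$, it equals $\max\{1,\rho^2/(1+\rho)\}$. Thus the test is asymptotically valid over $\mathbb W_0$ exactly when
$$\rho\le\frac{1+\sqrt5}{2}.$$

## 5 Discussion

Sections 5.1 and 5.2 relate the results to earlier work. Sections 5.3 and 5.4 derive two further procedures from Theorem 1.

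### 5.1 Comparison to Sudijono, Dobriban and Tchetgen Tchetgen (2026)

Theorem 1 contains their results for Fisher's and McNemar's tests. It cannot be obtained by applying those results within strata, because the individual strata need not satisfy the null.

Nor can it be obtained by conditioning on the margins. Suppose that one stratum contains only helped and never units, and a second contains only harmed and never units. In a balanced design, $T=(t_1(Y)-t_2(Y))/2$. The margins then determine the decision, so the conditional rejection probability is zero or one.

Theorem 2 shows that their doubling correction does not extend to stratified designs. It uses two strata, and says nothing about an unstratified unbalanced experiment. We also leave open the finite-sample size at a given conventional level when $1<\rho\le(1+\sqrt5)/2$.

The range of levels in Theorem 1 cannot be enlarged. In a single balanced stratum of $d$ helped and $d$ harmed units, $T=0$ under every assignment, and $p\to1/2$ in probability as $d\to\infty$.

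### 5.2 Comparison to Other Methods

Aronow, Chang and Lopatto (2023) and Zhang (2026) give fast exact intervals for unstratified and paired experiments. For general strata, Chiba (2017) and Li, Spertus and Stark (2025) search over potential-outcome tables or combine stratum-level inferences. Theorem 1 shows that a balanced design needs neither step to test (2.1).

Several of our tools are familiar. The representation of complete randomization by random small groups is classical, and Sandoval et al. (2026) use it for concentration bounds. Conditioning a randomization test on auxiliary information is developed by Basse, Feller and Toulis (2019). The operation that removes cycles is the splicing step used to construct Euler tours. Sharp bounds on an unidentified design variance appear in Aronow, Green and Lee (2014).

### 5.3 Confidence Bounds for the Average Effect

For an integer $k$, append a fictitious balanced stratum of $2|k|$ units, all harmed if $k>0$ and all helped if $k<0$. Its table is the same under every assignment. Hence the $p$-value $p_k$ of the enlarged experiment is a function of the data. Put $\hat\Delta=4T$, which is unbiased for $\Delta$ in a balanced design, and
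$$L=2\min\{k\in\mathbb Z:\ |k|\le N/2,\ p_k>\alpha\}-1.$$

**Proposition 5.1.** *In a balanced design, for every $\Pi$ and $\alpha\in(0,1/2]$,*
$$\text{Prob}[L\le\Delta\mid\Pi]\ge1-\alpha\qquad\text{and}\qquad0<\hat\Delta-L\le1+\sqrt{8N\log(1/\alpha)}.$$

*Proof.* Given in Appendix B.4. ∎

Thus $L/N$ is a lower confidence bound for the average effect that lies within $O(N^{-1/2})$ of the estimate, uniformly in the number of strata. Computing it takes $O(N^2)$ arithmetic operations: one convolution over the actual strata, followed by a sum of $O(N)$ terms for each $k$. We do not claim that it is the sharpest valid bound.

### 5.4 Restricted Stochastic Dominance under Attrition

Let $W_i(z)$ be real potential outcomes, with finite-population CDFs $F_z$. Suppose that $W_i(z)$ is recorded only if $R_i(z)=1$, where the response indicators $R_i(z)$ are arbitrary. The worst-case imputation of Horowitz and Manski (2000) gives, for each $x$, the binary potential outcomes
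$$Y^x_i(1)=R_i(1)\,\mathbf 1[W_i(1)>x],\qquad Y^x_i(0)=1-R_i(0)\,\mathbf 1[W_i(0)\le x].$$
Let $p^x$ be their $p$-value (3.1), which can be computed from the recorded data.

**Proposition 5.2.** *In a balanced design, suppose that $F_1(x)\ge F_0(x)$ for some $x$ in a given interval $J$. Then $\text{Prob}[\sup_{x\in J}p^x\le\alpha]\le\alpha$ for all $\alpha\in(0,1/2]$.*

*Proof.* Given in Appendix B.4. ∎

A rejection is therefore evidence that $F_1<F_0$ throughout $J$, whatever the cause of attrition. This is the intersection–union construction (Berger, 1982) used by Davidson and Duclos (2013) and Elias and Tabri (2024).

## 6 Numerical Illustration

Table 1 evaluates the right side of (4.2).

**Table 1: Asymptotic size of the one-sided test under the weak null**

| Allocation | $\kappa$ | Nominal 0.05 | Nominal 0.025 |
|---|---|---|---|
| 1:1 | 1 | 0.050 | 0.025 |
| 3:2 | 1 | 0.050 | 0.025 |
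| 2:1 | 4/3 | 0.077 | 0.045 |
| 3:1 | 9/4 | 0.136 | 0.096 |
| 4:1 | 16/5 | 0.179 | 0.137 |

The populations that attain the inflated values combine strata where success is rare with strata where failure is rare, and have effects of opposite signs in the two. Under 2:1 allocation, they raise the size of a two-sided 5% test to about 9%.

## 7 Conclusion

In a stratified experiment with 1:1 allocation, a rejection by the exact Mantel–Haenszel test is valid evidence about the average treatment effect. This requires neither homogeneous effects nor a large sample. No other common allocation has this property for all stratifications. In large samples the property extends to allocation ratios up to the golden ratio, which admits 3:2 and excludes 2:1.

## A Appendix

Appendix B proves Theorems 1–3 and Propositions 5.1 and 5.2. Appendix C contains the lemmas on which those proofs rely. We drop "$\mid\Pi$" from the notation.

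## B Proofs of the Main Results

### B.1 Proof of Theorem 1

Write $\varepsilon_i=2Z_i-1$, $|y|=\sum_iy_i$, and
$$D(\varepsilon,y)=\sum_i\varepsilon_iy_i=2T(Z,y).$$
This is an integer with the parity of $|y|$. Let $b(y)$ be the smallest integer that is at least $2c(t(y))$ and has the parity of $|y|$. Then $b(y)\ge1$, and $b(y)$ depends only on $t(y)$. The test rejects exactly when $D(\varepsilon,Y)\ge b(Y)$. The right side of (4.1) is
$$\beta=\max_{y\in\{0,1\}^N}\text{Prob}[D(\varepsilon,y)\ge b(y)].$$
Since $\mathcal M^{\rm F}\subset\mathcal M^0$, it suffices to fix $\Pi\in\mathcal M^0$ and bound its rejection probability by $\beta$.

**Step 1: Pairings.** A *pairing* divides every stratum into pairs. An *orientation* of a pairing gives opposite signs to the two units of each pair. Draw a uniform pairing $\mathsf P$ and then a uniform orientation $\varepsilon$. By symmetry within strata, this generates the design.

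Call a set of units *$y$-odd* if the sum of $y_i$ over it is odd. Let $r(\mathsf P,y)$ be the number of $y$-odd pairs, which has the parity of $|y|$. Let $S_r$ be a sum of $r$ independent fair signs, and put $\psi(r,b)=\text{Prob}[S_r\ge b]$. Each $y$-odd pair contributes a fair sign to $D(\varepsilon,y)$, and every other pair contributes zero. Hence, for fixed $y$,
$$\text{Prob}[D(\varepsilon,y)\ge b]=\mathbb E\,\psi(r(\mathsf P,y),b). \tag{B.1}$$
If $b\ge1$ has the parity of $r$, then
$$\psi(r+2,b)-\psi(r,b)=\tfrac14\big(\text{Prob}[S_r=b-2]-\text{Prob}[S_r=b]\big)\ge0, \tag{B.2}$$
because $|b-2|\le b$.

**Step 2: Links and relabeling.** A *link* joins a helped unit to a harmed unit, in the same stratum or in different strata. Lemmas C.1 and C.2 provide a fixed set $\mathsf L$ of disjoint links that covers all but at most one of the helped units. For each $\mathsf P$, they also provide a permutation $\gamma=\gamma_{\mathsf P}$ of the units with three properties:

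(a) $\gamma$ preserves the stratum and the type of every unit.

(b) In the graph whose edges are the links and the pairs of $\mathsf P'=\gamma(\mathsf P)$, every component is a path.

(c) The vertex set of each of these paths is a union of pairs of $\mathsf P$.

Define $\varepsilon'$ by $\varepsilon'_{\gamma(i)}=\varepsilon_i$, and let $Y'$ be the outcome vector under the assignment $\varepsilon'$. By (a), $Y'_{\gamma(i)}=Y_i$. Therefore $D(\varepsilon',Y')=D(\varepsilon,Y)$ and $t(Y')=t(Y)$, so the test rejects exactly when
$$D(\varepsilon',Y')\ge b(Y').$$
Given $\mathsf P$, the vector $\varepsilon'$ is a uniform orientation of $\mathsf P'$.

**Step 3: Conditioning.** For a link $e=\{i,j\}$, put $\chi_e=\varepsilon'_i\varepsilon'_j$, and let $\chi=(\chi_e)_{e\in\mathsf L}$.

Every unit lies in one pair and at most one link. A path therefore consists of $\ell$ pairs alternating with $\ell-1$ links, for some $\ell\ge1$. Its $2^\ell$ orientations correspond bijectively to the values of $\ell$ signs: the sign of a chosen end unit, and the $\chi_e$ on its links. Two facts follow.

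- Given $\mathsf P$, the vector $\chi$ is uniform on $\{-1,1\}^{\mathsf L}$. Thus $\chi$ is independent of $\mathsf P$.
- Given $(\mathsf P,\chi)$, each path has two possible orientations, which are negatives of each other. They are equally likely, independently across paths.

**Step 4: The most adverse outcome vector.** Let $\mathcal Y(\chi)$ be the set of $y\in\{0,1\}^N$ such that $y_i=1$ for always units, $y_i=0$ for never units, and
$$(2y_i-1)(2y_j-1)=-\chi_e\quad\text{for every link }e=\{i,j\}.$$
A helped unit has $2Y'_i-1=\varepsilon'_i$, and a harmed unit has $2Y'_j-1=-\varepsilon'_j$. Hence $Y'\in\mathcal Y(\chi)$.

Let $y^*$ minimize $b$ over $\mathcal Y(\chi)$, with ties broken by a fixed rule, and put $b^*=b(y^*)$. Both are functions of $\chi$ alone.

For $y\in\mathcal Y(\chi)$ and a link $\{i,j\}$, the signs $\varepsilon'_i(2y_i-1)$ and $\varepsilon'_j(2y_j-1)$ have product $-1$. Thus
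$$\varepsilon'_i\big(y_i-\tfrac12\big)+\varepsilon'_j\big(y_j-\tfrac12\big)=0. \tag{B.3}$$
Now consider the difference
$$D(\varepsilon',Y')-D(\varepsilon',y^*)=\sum_i\varepsilon'_i(Y'_i-y^*_i).$$
Always and never units contribute zero. Each link contributes zero, by (B.3) applied to $Y'$ and to $y^*$. An unlinked harmed unit contributes at most zero. An unlinked helped unit contributes at most one, and there is at most one such unit. So the difference is at most one.

Rejection therefore implies $D(\varepsilon',y^*)\ge b(Y')-1\ge b^*-1$. Since $D(\varepsilon',y^*)$ and $b^*$ have the same parity,
$$\text{rejection}\implies D(\varepsilon',y^*)\ge b^*. \tag{B.4}$$

**Step 5: Comparison with the sharp null.** The signs on a path $Q$ sum to zero, so
$$\sum_{i\in Q}\varepsilon'_iy^*_i=\sum_{i\in Q}\varepsilon'_i\big(y^*_i-\tfrac12\big).$$
By (B.3), only the two end units contribute on the right. The sum thus lies in $\{-1,0,1\}$. By parity, it is nonzero exactly when $Q$ is $y^*$-odd.

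Let $r^*$ be the number of $y^*$-odd paths. By Step 3, the law of $D(\varepsilon',y^*)$ given $(\mathsf P,\chi)$ is that of $S_{r^*}$. By (c), every $y^*$-odd path contains a $y^*$-odd pair of $\mathsf P$, so $r^*\le r(\mathsf P,y^*)$. These two numbers and $b^*$ all have the parity of $|y^*|$. Now (B.4) and (B.2) give
$$\text{Prob}[\text{rejection}\mid\chi]\le\mathbb E[\psi(r^*,b^*)\mid\chi]\le\mathbb E[\psi(r(\mathsf P,y^*),b^*)\mid\chi].$$
Given $\chi$, the vector $y^*$ is fixed and $\mathsf P$ has its original law. By (B.1), the last expression is at most $\beta$. This proves (4.1).

**Step 6: The exact test.** Let $\alpha\in(0,1/2]$. If $b\le0$ has the parity of $r$, then $\psi(r,b)>1/2$. By (B.1),
$$\text{Prob}[D(\varepsilon,y)\ge b]>1/2\quad\text{whenever }b\le0\text{ has the parity of }|y|. \tag{B.5}$$
Let $2c(t(y))$ be the smallest integer $b$ with the parity of $|y|$ such that $\text{Prob}[D(\varepsilon,y)\ge b]\le\alpha$. By (B.5), $c$ is strictly positive. The rules (3.1) and (3.2) then coincide, and $\beta\le\alpha$ by construction. ∎

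### B.2 Proof of Theorem 2

Suppose first that $\pi<1/2$. Take $n$ and $M$ such that $\pi n$ and $\pi M$ are positive integers. The first stratum consists of $n$ helped units. The second consists of $n$ harmed units and $M$ always units. Then $\Delta=0$.

Consider the event that all harmed units are untreated. For fixed $n$, its probability tends to $\bar\pi^n$ as $M\to\infty$. On this event, every outcome in the second stratum is one, so that stratum contributes zero to $T(Z^*,Y)$ for every $Z^*$. In the first stratum, the successes are exactly the treated units. Hence $p=\alpha$, where $\alpha=1/\binom n{\pi n}\le1/2$.

Since $\pi n$ is the mode of the binomial law with parameters $n$ and $\pi$, we have $\binom n{\pi n}\pi^{\pi n}\bar\pi^{\bar\pi n}\ge1/(n+1)$. Therefore
$$\frac{\bar\pi^n}{\alpha}\ge\frac{(\bar\pi/\pi)^{\pi n}}{n+1}\to\infty\quad\text{as }n\to\infty.$$
Choose $n$ large, and then $M$ large.

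If $\pi>1/2$, replace the always units by never units, and use the event that all harmed units are treated. The same calculation applies with $\pi$ and $\bar\pi$ exchanged. ∎

### B.3 Proof of Theorem 3

Write $v=\mathbb EV$ and $\sigma^2=Var(T)$. Note that $\mathbb ET=\pi\bar\pi\Delta$.

**Part 1.** Lemma C.3 gives $\sigma^2\le\kappa v$. With Chebyshev's inequality, it also gives $V/v\to1$ in probability.

Apply Lemma C.4 to sharp-null populations. Along any sequence of designs and vectors $y$ with $V(y)\to\infty$, it yields
$$\sup_u\Big|\text{Prob}\big[T(Z,y)\ge u\sqrt{V(y)}\big]-(1-\Phi(u))\Big|\to0.$$
Since the sequence is arbitrary, the convergence is uniform over all designs and $y$ with $V(y)\ge x$, as $x\to\infty$. Hence
$$p-\big(1-\Phi(T/\sqrt V)\big)\to0\quad\text{in probability}. \tag{B.6}$$

Pass to a subsequence that attains the limit superior and along which $\sigma^2/v\to\lambda\in[0,\kappa]$. Then $(T-\mathbb ET)/\sqrt V$ converges in law to $N(0,\lambda)$. This follows from Lemma C.4 if $\lambda>0$, and from Chebyshev's inequality if $\lambda=0$. As $\mathbb ET\le0$, for every $z\in(0,z_\alpha)$ we obtain
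$$\limsup\text{Prob}[p\le\alpha]\le\limsup\text{Prob}[T\ge z\sqrt V]\le1-\Phi(z/\sqrt\kappa).$$
Letting $z\uparrow z_\alpha$ proves (4.2). The same subsequence argument covers the normal test. For both tests, the bound is the limiting rejection probability whenever $\Delta=0$ and $\sigma^2/v\to\kappa$.

**Part 2.** Sort the strata by decreasing size, and place them alternately in two collections. Each collection has at least $M=(N-\max_sn_s)/2$ units. Put $k=\lfloor M^{1/3}\rfloor$, which tends to infinity.

Mark $k$ units in each collection. If the collection has at least $k$ strata, mark units in distinct strata. Otherwise mark them all in its largest stratum, which has at least $k^2$ units. Assign types as follows.

- If $\kappa=\bar\pi^2/\pi$, the marked units of the first collection are helped and its other units are never. The marked units of the second are harmed and its other units are always.
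- If $\kappa=\pi^2/\bar\pi$, do the same with always and never exchanged.
- If $\kappa=1$, all marked units are always and all other units are never.

In each case $\Delta=0$. Consider the sums in (C.1). Pairs of unmarked units contribute nothing. Pairs of marked units contribute nothing to $\sigma^2$, and $O(1)$ in total to $v$. Each remaining pair contributes exactly $\kappa$ times as much to $\sigma^2$ as to $v$. Their total contribution to $v$ is at least a positive constant times $k$. Thus $v\to\infty$ and $\sigma^2/v\to\kappa$. ∎

### B.4 Proofs of Propositions 5.1 and 5.2

**Proposition 5.1.** Let $D=2T$, an integer with $|D|\le N/2$. The enlarged experiment has total effect $\Delta-2k$, and twice its statistic equals $D-k$. By (B.5), $p_D>1/2$. So the minimum $k^*$ in the definition of $L$ exists, and $k^*\le D$.

Put $k_0=\lceil\Delta/2\rceil$. The experiment enlarged with $k=k_0$ satisfies $H_0$. By Theorem 1, $p_{k_0}>\alpha$ with probability at least $1-\alpha$. On that event, $L\le2k_0-1\le\Delta$.

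For $|k|\le N/2$, a pairing of the enlarged experiment has at most $N$ pairs. By (B.1) and Hoeffding's inequality for fair signs,
$$\alpha<p_{k^*}\le\exp\{-(D-k^*)^2/(2N)\}.$$
Since $\hat\Delta-L=2(D-k^*)+1$, the second claim follows. ∎

**Proposition 5.2.** Fix $x\in J$ with $F_1(x)\ge F_0(x)$. Then
$$\sum_iY_i^x(1)\le N(1-F_1(x))\le N(1-F_0(x))\le\sum_iY_i^x(0).$$
Theorem 1 gives $\text{Prob}[p^x\le\alpha]\le\alpha$, and rejection requires $p^x\le\alpha$. ∎

## C Technical Lemmas

### C.1 Lemmas for the Proof of Theorem 1

Fix $\Pi\in\mathcal M^0$, and let $h$ be its number of helped units. There are at least $h$ harmed units. Choose $h$ of them, and call these and the helped units *active*. A *cell* is the set of active units of one type in one stratum.

Given a set of links, call a nonempty set of units *closed* if it is a union of cells, is a union of links, and meets every stratum in an even number of units.

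**Lemma C.1.** *There is a set $\mathsf L$ of $\max\{h-1,0\}$ disjoint links between active units for which no set is closed.*

*Proof.* The case $h=0$ is immediate, so let $h\ge1$. Divide the active units into *groups* as follows. If both cells of a stratum have odd size, their union is one group. In every other stratum, each nonempty cell is a group.

A set of $h$ disjoint links between active units defines a multigraph, possibly with loops, whose vertices are the groups. The degree of a group equals its size. Choose the links to minimize the number of components. Call a component *even* if all its degrees are even.

There is at most one even component. Suppose that there were two, and take links $\{i,j\}$ and $\{i',j'\}$ from them, with $i$ and $i'$ helped. A graph with even degrees has no bridge, so each component stays connected when its link is removed. Replacing these links by $\{i,j'\}$ and $\{i',j\}$ joins the two components. This contradicts minimality.

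Delete one link, taking it from the even component if there is one. Let $\mathsf L$ consist of the remaining links, and suppose that $C$ is closed for $\mathsf L$.

In a stratum with two odd cells, $C$ contains both or neither. In a stratum with exactly one odd cell, $C$ cannot contain that cell. Hence $C$ is a union of groups of even size. Since $C$ is a union of links, no edge of the multigraph leaves it. It must therefore consist of the units of the even component. But then it contains the two units of the deleted link, which lie in no link of $\mathsf L$. This is a contradiction. ∎

**Lemma C.2.** *For the links of Lemma C.1 and every pairing $\mathsf P$, there is a permutation $\gamma$ with properties (a)–(c) of Appendix B.1.*

*Proof.* Consider the multigraph on the units whose edges are the links and the pairs of the current pairing, starting from $\mathsf P$. Every degree is one or two, so its components are paths and cycles. A pair that is also a link counts as a cycle. Every unit on a cycle is linked, and hence active.

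Suppose that a cycle $C$ contains a unit $i$ but omits a unit $j$ of the same cell. Let $i'$ and $j'$ be their partners in the current pairing. Apply the transposition of $i$ and $j$ to the pairing, leaving the links fixed. This replaces the pairs $\{i,i'\}$ and $\{j,j'\}$ by $\{j,i'\}$ and $\{i,j'\}$.

The cycle stays connected when $\{i,i'\}$ is removed, and the new edges attach both $j$ and $j'$ to it. So the two components merge, and all other components are unchanged.

Repeat this operation while possible, making choices by a fixed rule. The process ends, because the number of components decreases each time. A cycle remaining at the end would be a union of cells, a union of links, and a union of pairs. It would therefore be closed, contrary to Lemma C.1. This proves (b).

Let $\gamma$ be the composition of the transpositions. Each preserves strata and types, which gives (a). The initial components are unions of pairs of $\mathsf P$, and their vertex sets are only ever merged, which gives (c). ∎

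### C.2 Lemmas for the Proof of Theorem 3

Put $g_i=\bar\pi Y_i(1)+\pi Y_i(0)\in[0,1]$. Then $(Z_i-\pi)Y_i=Z_ig_i-\pi Y_i(0)$. Up to a constant, $T$ is therefore the total of the $g_i$ over a stratified random sample.

**Lemma C.3.** *Under Assumption 1, every population satisfies $Var(T)\le\kappa\,\mathbb EV$ and $Var(V)\le C_\pi\mathbb EV$, where $C_\pi$ depends only on $\pi$.*

*Proof.* The variance formula for simple random sampling, and the fact that $t_s(n_s-t_s)$ counts the pairs with different outcomes, give
$$Var(T)=\sum_s\frac{\pi\bar\pi}{n_s-1}\sum_{\{i,j\}\subset I_s}(g_i-g_j)^2,\qquad
\mathbb EV=\sum_s\frac{\pi\bar\pi}{n_s-1}\sum_{\{i,j\}\subset I_s}\text{Prob}[Y_i\ne Y_j]. \tag{C.1}$$
Units of the same type have $g_i=g_j$. The other cases are as follows.

| Types of $i$ and $j$ | $(g_i-g_j)^2$ | $\text{Prob}[Y_i\ne Y_j]$ |
|---|---|---|
| always, never | $1$ | $1$ |
| helped, never; or harmed, always | $\bar\pi^2$ | $\pi$ |
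| helped, always; or harmed, never | $\pi^2$ | $\bar\pi$ |
| helped, harmed | $1-4\pi\bar\pi$ | $1-2\pi\bar\pi n_s/(n_s-1)$ |

Since $n_s/(n_s-1)\le2$, every row satisfies $(g_i-g_j)^2\le\kappa\,\text{Prob}[Y_i\ne Y_j]$. This proves the first inequality.

For the second, independence allows us to treat each stratum's term $V_s$ separately. If $n_s=2$, then $0\le V_s\le1$, so $Var(V_s)\le\mathbb EV_s$.

If $n_s\ge3$, put $\tau_i=Y_i(1)-Y_i(0)$. The variable $V_s$ is a 1-Lipschitz function of $t_s(Y)$, so
$$Var(V_s)\le Var(t_s(Y))=\frac{\pi\bar\pi}{n_s-1}\sum_{\{i,j\}\subset I_s}(\tau_i-\tau_j)^2.$$
Each squared difference is at most four. Whenever it is nonzero, the table gives $\text{Prob}[Y_i\ne Y_j]\ge\min\{\pi,\bar\pi,1/4\}$. Comparison with (C.1) completes the proof. ∎

**Lemma C.4.** *Fix $\pi$. Along any sequence of designs and populations with $\sigma^2=Var(T)\to\infty$, the variable $(T-\mathbb ET)/\sigma$ converges in law to $N(0,1)$.*

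*Proof.* We use two classical facts about the total of a simple random sample from numbers in $[0,1]$.

- The standardized total is asymptotically normal if the variance of the total tends to infinity (Hájek, 1960).
- The expectation of a continuous convex function of the total is at most its value under sampling with replacement (Hoeffding, 1963, Theorem 4).

Let $U_s$ be the centered contribution of stratum $s$ to $T$, with variance $\sigma_s^2$. Let $w_s$ be the variance of a single uniform draw from $\{g_i:i\in I_s\}$, and put $m_s=\pi n_s$. Then $m_sw_s\le\sigma_s^2/\bar\pi$. The second fact gives
$$\mathbb EU_s^4\le m_sw_s+3(m_sw_s)^2.$$
By the Cauchy–Schwarz inequality, $\mathbb E|U_s|^3\le C\sigma_s^2(1+\sigma_s)$, with $C$ depending only on $\pi$.

Fix $u\in\mathbb R$. Taylor's formula yields
$$\delta_s:=\Big|\mathbb Ee^{\mathrm iuU_s/\sigma}-e^{-u^2\sigma_s^2/(2\sigma^2)}\Big|\le C'\,\frac{\sigma_s^2(1+\sigma_s)}{\sigma^3},$$
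where $C'$ depends only on $\pi$ and $u$. By independence, the characteristic function of $(T-\mathbb ET)/\sigma$ at $u$ differs from $e^{-u^2/2}$ by at most $\sum_s\delta_s$.

Fix $\eta>0$. The strata with $\sigma_s\le\eta\sigma$ contribute at most $C'(\eta+1/\sigma)$ to this sum. There are at most $\eta^{-2}$ other strata, and their variances tend to infinity. The first fact, applied to the one with the largest $\delta_s$, shows that their contribution tends to zero. Hence $\limsup\sum_s\delta_s\le C'\eta$. Since $\eta$ is arbitrary, the lemma follows. ∎
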